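\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Diff}{\operatorname{Diff}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Generic weak spreading by interpolation]{Generic weak spreading on the torus by interpolation at finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kocsard and Koropecki proved that a generic diffeomorphism in the $C^\infty$-closure of the conjugates of translations of $\T^2$ is weak spreading, in both the general and the area-preserving settings. We give a short proof with no estimates. Its only construction is a periodic function with prescribed values at finitely many points. The proof yields a stronger generic property, from which the absence of invariant foliations follows without the classification of foliations of the torus.
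\end{abstract}

\maketitle

\section{Introduction}

Let $\T^2=\R^2/\Z^2$. For $\alpha\in\R^2$, let $T_\alpha(z)=z+\alpha$, and let $R_\alpha$ be the induced translation of $\T^2$. Let $\cG$ be either $\Diff^\infty(\T^2)$ or its subgroup of area-preserving diffeomorphisms, and put
\[
X=\overline{\{gR_\alpha g^{-1}: g\in\cG,\ \alpha\in\R^2\}}\subset\Diff^\infty(\T^2),
\]
where the closure is taken in the $C^\infty$ topology. The two choices of $\cG$ give the spaces $\overline{\mathcal O}^\infty(\T^2)$ and $\overline{\mathcal O}^\infty_\mu(\T^2)$ of \cite{KK}.\footnote{The introduction of the arXiv version of \cite{KK} describes the second space as the area-preserving elements of the first. The proof there (Lemma 2.1) starts from the density of the conjugates of translations by area-preserving maps, so the space it treats is the one defined here. This is also the definition with which the theorem is quoted in \cite{E}. We make no claim that every area-preserving element of the first space is a limit of such conjugates.}
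Both are completely metrizable. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

A homeomorphism $f$ of $\T^2$, with a lift $\hat f$ to $\R^2$, is \emph{weak spreading} if for every nonempty open $U\subset\R^2$ and all $\varepsilon,N>0$ there is $k\ge1$ such that $\hat f^k(U)$ is $\varepsilon$-dense in some ball of radius $N$.

\begin{theorem}[Kocsard--Koropecki {\cite[Theorem 1.2]{KK}}]\label{thm:KK}
A generic $f\in X$ is weak spreading.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{KK} uses the approximation by conjugation method of Anosov and Katok \cite{AK}, in the Baire category form due to Fathi and Herman \cite{FH}. The conjugacy is a composition of two cosine shears with carefully chosen amplitudes and frequency. One estimate shows that it maps a certain short segment into a small ball. A second shows that it spreads another segment over a large square. An irrational rotation then carries the first segment over the second. A semicontinuity argument and a Lipschitz argument show that the resulting quantitative conditions are open and behave well under conjugation.

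I know of no other proof. Einabadi \cite{E} quotes the theorem in her study of the fine curve graph, and adapts its method to construct generalized rotation sets.

\subsection*{What is new}
We control finitely many points of one orbit instead of the images of segments. An \emph{itinerary} is a finite sequence $(U_1,\dots,U_r)$ of nonempty open subsets of $\R^2$, with repetitions allowed. We say that $f$ \emph{follows} it if there are an integer $k\ge1$, a lift $F$ of $f^k$, and a point $z\in\R^2$ such that
\begin{equation}\label{eq:follow}
F^j(z)\in U_j\qquad(j=1,\dots,r).
\end{equation}

\begin{theorem}\label{thm:main}
A generic $f\in X$ follows every itinerary.
\end{theorem}

Theorem~\ref{thm:KK} comes from the itineraries $(U,V_1,U,V_2,\dots,U,V_s)$. Condition \eqref{eq:follow} is visibly open, a conjugation merely replaces one itinerary by another, and the conjugacy we need is found by interpolation. So both segment estimates, the semicontinuity and Lipschitz arguments, and the use of dense orbits of rotations all disappear.

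Section~\ref{sec:proof} is the complete proof of both theorems and uses no result from the references. Section~\ref{sec:more} is not needed for it. There we recover the other two results of \cite{KK}, on invariant foliations and on the analytic case, and note two extensions.

The Baire scheme is still that of \cite{AK,FH}, and as in \cite{KK} the conjugacy is a composition of two shears. Moving points by interpolating shears is a standard device in several complex variables; see \cite{RR}. Following every itinerary is an analogue, on the universal cover, of $\Delta$-transitivity \cite{M}.

\section{The proof}\label{sec:proof}

Fix the vector $t=(\sqrt2,0)$.

\begin{lemma}\label{lem}
For every itinerary $(U_1,\dots,U_r)$ and every integer $q\ge1$, there is an area-preserving $C^\infty$ diffeomorphism $H$ of $\R^2$ that commutes with the translations by $\frac1q\Z^2$ and satisfies $H(jt)\in U_j$ for $j=1,\dots,r$.
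\end{lemma}

\begin{proof}
Since the $U_j$ are open, we can choose $(x_j,y_j)\in U_j$ with $y_1,\dots,y_r$ distinct modulo $1/q$. The numbers $j\sqrt2$ are also distinct modulo $1/q$. So there are smooth $1/q$-periodic functions $\varphi,\psi\colon\R\to\R$ with
\[
\varphi(j\sqrt2)=y_j,\qquad \psi(y_j)=x_j-j\sqrt2\qquad(j=1,\dots,r).
\]
Let $H$ be the shear $(x,y)\mapsto(x,y+\varphi(x))$ followed by the shear $(x,y)\mapsto(x+\psi(y),y)$. Both preserve area and commute with the translations by $\frac1q\Z^2$, and they send
\[
(j\sqrt2,0)\longmapsto(j\sqrt2,y_j)\longmapsto(x_j,y_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every nonempty open set contains a ball with rational center and radius, and there are only countably many itineraries made of such balls. So it suffices to show that the set $W$ of maps in $X$ that follow a given itinerary $(U_1,\dots,U_r)$ is open and dense.

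\emph{$W$ is open.} Suppose that $f$ satisfies \eqref{eq:follow}. If $f'$ is close enough to $f$, then $(f')^k$ has a lift uniformly close to $F$, and this lift satisfies \eqref{eq:follow} with the same $z$.

\emph{$W$ is dense.} The maps $gR_\alpha g^{-1}$ with $g\in\cG$ and $\alpha\in\Q^2$ are dense in $X$. Fix one of them, an integer $q\ge 1$ with $q\alpha\in\Z^2$, and a lift $G$ of $g$. Apply Lemma~\ref{lem} to $q$ and the sets $G^{-1}(U_j)$. The resulting $H$ is the lift of a map $h\in\cG$ that commutes with $R_\alpha$. For $k=q,2q,3q,\dots$ put
\[
f_k=(gh)\,R_{\alpha+t/k}\,(gh)^{-1}\in X .
\]
Since $gh$ does not depend on $k$, these maps converge in the $C^\infty$ topology to $(gh)R_\alpha(gh)^{-1}=gR_\alpha g^{-1}$. Since $k\alpha\in\Z^2$, we have $(f_k)^k=(gh)R_t(gh)^{-1}$, which has the lift $F=(GH)T_t(GH)^{-1}$. For $z=GH(0)$ we get
\[
F^j(z)=GH(jt)\in U_j\qquad(j=1,\dots,r).
\]
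Thus every $f_k$ lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KK}]
Suppose that $f$ follows every itinerary, and let $\hat f$, $U$, $\varepsilon$, $N$ be given. Write an open ball $B$ of radius $N$ as a union of nonempty open sets $V_1,\dots,V_s$ of diameter less than $\varepsilon$. Since $f$ follows $(U,V_1,U,V_2,\dots,U,V_s)$, some power $f^k$ with $k\ge1$ has a lift $F$ such that $F(U)$ meets every $V_i$. Hence $F(U)$ is $\varepsilon$-dense in $B$. Two lifts of $f^k$ differ by a constant, so $\hat f^k=F+m$ for some $m\in\Z^2$. Therefore $\hat f^k(U)$ is $\varepsilon$-dense in the ball $B+m$.
\end{proof}

\section{Complements}\label{sec:more}

\subsection{Invariant foliations}
Kocsard and Koropecki deduce that a generic $f\in X$ has no invariant one-dimensional $C^0$ foliation \cite[Corollary 1.3]{KK}, a result announced by Herman in \cite{FH}. Their deduction uses the classification of torus foliations without compact leaves, together with rotation numbers. With Theorem~\ref{thm:main} we need only the following classical fact \cite[\S2.2]{HR}: \emph{every leaf of a one-dimensional $C^0$ foliation of $\R^2$ is a closed set whose complement has exactly two components.}

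\begin{proposition}
A homeomorphism of $\T^2$ that follows every itinerary has no invariant one-dimensional $C^0$ foliation.
\end{proposition}

\begin{proof}
Suppose that it has one, and lift the foliation to $\R^2$. Let $L$ be a leaf of the lifted foliation, and let $A,B$ be the components of $\R^2\setminus L$. The itinerary $(A,A,B,B,A)$ gives a homeomorphism $F$ of $\R^2$, permuting the leaves, such that each of $F(A)$ and $F(B)$ meets both $A$ and $B$. These two sets are connected, so both meet $L$. They are also the components of $\R^2\setminus F(L)$. But $L$ is connected, and is either equal to the leaf $F(L)$ or disjoint from it. So $L$ meets at most one of these components, a contradiction.
\end{proof}

\subsection{The analytic case}
We use the setting of \cite[\S5]{KK}, which follows Fayad and Saprykina \cite{FS}. Fix $\rho>0$ and let
\[
A_\rho=\{(z_1,z_2)\in\C^2:|\operatorname{Im}z_1|<\rho,\ |\operatorname{Im}z_2|<\rho\}.
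\]
Let $\Diff^\omega_\rho(\T^2)$ consist of the diffeomorphisms $f$ homotopic to the identity for which $\hat f-\mathrm{id}$ has a bounded holomorphic extension to $A_\rho$. The distance between two such maps is the uniform distance on $A_\rho$ between their lifts, minimized over the choice of lifts. Now let $\cG$ be the group of diffeomorphisms homotopic to the identity whose lifts extend to biholomorphisms of $\C^2$. Define $X$ as before, taking the closure in $\Diff^\omega_\rho(\T^2)$.

Theorems~\ref{thm:KK} and~\ref{thm:main} hold for this $X$ too, which recovers \cite[Theorem 1.4]{KK}. There are two things to check.

First, we need $h\in\cG$. If $s_1,\dots,s_r$ are distinct modulo $1/q$, then the entire $1/q$-periodic function $\prod_{l\ne j}\sin^2\bigl(\pi q(s-s_l)\bigr)$ vanishes at each $s_l$ with $l\neq j$, but not at $s_j$. So in Lemma~\ref{lem} we can take $\varphi$ and $\psi$ to be real linear combinations of such functions. Both shears then extend to biholomorphisms of $\C^2$.

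Second, the proof uses two properties of the topology: it is at least as fine as the $C^0$ topology, and $\beta\mapsto gR_\beta g^{-1}$ is continuous for each $g\in\cG$. The former is clear. The latter holds because $G(G^{-1}(z)+\beta)-z$ is continuous in $(\beta,z)\in\R^2\times\C^2$ and $\Z^2$-periodic in $z$, and $\overline{A_\rho}/\Z^2$ is compact.

Since $t$ is horizontal, the proof also applies if only horizontal vectors $\alpha$ are allowed in the definition of $X$.

\subsection{Higher dimensions}
Theorems~\ref{thm:KK} and~\ref{thm:main} hold on $\T^d$ for every $d\ge2$. In Lemma~\ref{lem}, write points as $(x,y)\in\R\times\R^{d-1}$ and choose the $y_j$ with first coordinates distinct modulo $1/q$. Let $\varphi$ take values in $\R^{d-1}$, and let $\psi$ depend only on the first coordinate of $y$. The rest is unchanged.

\subsection{Prescribed times}
Let $S$ be any fixed infinite set of positive integers. Both theorems remain true if we require $k\in S$ in the definitions. In the density argument, replace $\alpha+t/k$ by
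\[
\beta_k=\frac{\lfloor k\alpha\rfloor+t}{k}\qquad(k\in S),
\]
with integer parts taken coordinatewise. Then $\beta_k\to\alpha$ and $k\beta_k\equiv t\pmod{\Z^2}$, which is all that the argument uses.

\end{document}
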